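\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks[1]
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\bu}{\bar{u}}
\newcommand{\bv}{\bar{v}}
\newcommand{\dt}{\Delta t}
\newcommand{\dx}{\Delta x}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Lc}{L^{(c)}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title{\bf Optimal convergence rates to $\Z^2$-periodic\\ viscosity solutions\\ without Diophantine conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent $\Z^2$-periodic entropy solutions and viscosity solutions for a Tonelli Hamiltonian on the circle are obtained as limits of the Lax-Friedrichs scheme, of the vanishing viscosity method, of the discounted equation, or of the initial value problem at large time. Rates of convergence have been known for invariant tori under arithmetic conditions and for hyperbolic Aubry sets. We prove that the three approximations converge to the viscosity solution with order $1/2$ for every irrational rotation number, Liouville numbers and cantori included. The constant is independent of the rotation number, and the order is optimal. At a rational rotation number with denominator $Q$, the ambiguity behind the selection problem is $O(Q^{-2})$. We also bound the large-time decay from above and below by Mather's $\beta$-function, and deduce the optimal rate $t^{-1/2}$ for all irrational rotation numbers and the rate $t^{-1}$ for almost all of them.
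\end{abstract}

\section{Introduction}
This paper is concerned with the conservation law and the Hamilton-Jacobi equation
\begin{align}
&u_t+H(x,t,c+u)_x=0,\label{CL}\\
&v_t+H(x,t,c+v_x)=h(c)\label{HJ}
\end{align}
on the circle $\T=\R/\Z$. Here $c\in\R$ is a parameter and $h$ is the effective Hamiltonian. We keep the hypotheses of Soga \cite{Soga4}, in which $L(x,t,\cdot)$ is the Legendre transform of $H(x,t,\cdot)$:

(H1) $H\in C^2(\T^2\times\R)$,

(H2) $H_{pp}>0$,

(H3) $H(x,t,p)/|p|\to+\infty$ as $|p|\to\infty$,

(H4) $|L_x|\le\alpha(|L|+1)$ for some $\alpha>0$.

\noindent The model case $H=\frac12p^2+V(x,t)$ gives the forced Burgers equation. The entropy solutions of (\ref{CL}) with mean zero are the derivatives $u=v_x$ of the viscosity solutions of (\ref{HJ}).

For every $c$ there is a solution $\bv$ of (\ref{HJ}) that is $\Z^2$-periodic, that is, $1$-periodic in $x$ and in $t$. With $\bu=\bv_x$, the graph of $c+\bu$ carries an Aubry-Mather set of rotation number $h'(c)$ \cite{JKM}, \cite{WE}. If $h'(c)$ is irrational, then $\bv$ is unique up to constants \cite{WE} and attracts every solution \cite{BR}, \cite{Bernard}. If $h'(c)$ is rational, both properties may fail.

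To compute $\bv$, one replaces (\ref{HJ}) by a problem with only one periodic solution. The usual choices are the Lax-Friedrichs scheme, the viscous equation and the discounted equation:
\begin{align}
&\frac{v^{k+1}_m-\frac12(v^k_{m-1}+v^k_{m+1})}{\dt}+H\Big(x_m,t_k,c+\frac{v^k_{m+1}-v^k_{m-1}}{2\dx}\Big)=h_\Delta(c),\label{LF}\\
&v_t+H(x,t,c+v_x)=h^\nu(c)+\nu v_{xx},\label{VV}\\
&\varepsilon v+v_t+H(x,t,c+v_x)=h(c).\label{DI}
\end{align}
We denote their $\Z^2$-periodic solutions by $\bv_\Delta$, $\bv^\nu$ and $\bv^\varepsilon$. The \emph{selection problem} asks whether these converge, and to which $\bv$.

For rational rotation numbers, the limit has been identified when the Aubry-Mather set consists of hyperbolic periodic orbits and one of them is strictly preferred. This is done in \cite{JKM}, \cite{Bessi}, \cite{AIPS} for the viscous equation, and in \cite{Soga4} for (\ref{LF}) under an additional regularity assumption. In general the vanishing viscosity limit does not exist \cite{LTY} (see also \cite{MNT}), whereas the vanishing discount limit for autonomous Hamiltonians always does \cite{DFIZ}.

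For irrational rotation numbers, convergence follows from compactness and uniqueness, an argument that gives no rate. Error estimates are known on Diophantine KAM tori, with exponents that depend on the Diophantine class: see \cite{Soga3} for (\ref{LF}) and \cite{MS} for the discounted equation. They are also known under hyperbolicity assumptions \cite{MS}, \cite{Ni}. Rates for the large-time convergence are available in the same two situations \cite{WY}, \cite{SM}, \cite{CZ}. To our knowledge, no rate is known for critical invariant circles, general cantori or Liouville rotation numbers. Moreover, a computation such as that of \cite{NS} cannot tell in advance which case it is in. This leads to the following question.

\medskip
\noindent{\bf Quantitative selection problem.} {\it How far are $\bv_\Delta$, $\bv^\nu$, $\bv^\varepsilon$, and the solutions of (\ref{HJ}) at a large time, from an exact $\Z^2$-periodic solution, if nothing is assumed about the dynamics or about the arithmetic of the rotation number?}
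\medskip

\noindent Small divisors suggest that the convergence could be arbitrarily slow. We show that it is not. Our contributions are the following.
\begin{itemize}
\item[(1)] For all irrational rotation numbers, the three approximations converge with the optimal order $1/2$, uniformly in $c$. This is the order of the classical estimate of Crandall and Lions \cite{CL} on a bounded time interval.
\item[(2)] For rational rotation numbers the same estimate holds with one additional term, which bounds the ambiguity in the selection problem.
\item[(3)] The speed of the large-time convergence is determined by Mather's $\beta$-function. At irrational rotation numbers it is at least $t^{-1/2}$, and this is optimal.
\end{itemize}

\section{Result}
We write $\osc f=\sup f-\inf f$, so that additive constants play no role. We fix a compact interval $[c_0,c_1]$ of parameters. The mesh in (\ref{LF}) obeys hyperbolic scaling, $0<\lambda_0\le\lambda=\dt/\dx<\lambda_1$, with $\lambda_1$ as in Subsection 3.2. We put $\bu_\Delta=(\bv_\Delta)_x$. For (\ref{VV}) we consider classical solutions with $|\bv^\nu_x|\le K_0$, where $K_0$ is independent of $\nu$ and $c$. Such a bound is known for the forced Burgers equation \cite{JKM}, \cite{Bessi}, and we assume it for other $H$. Constants $C$ depend only on $H$, $[c_0,c_1]$, $K_0$ and $\lambda_0$.

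The function $h$ is convex, superlinear and $C^1$. We set
$$\rho:=h'(c),\qquad \Sigma:=\overline{\{c\in\R\,|\,h'(c)\notin\Q\}},\qquad r(c):=\dist(c,\Sigma).$$
On each component of $\R\setminus\Sigma$, the rotation number is locked at a rational value, whose denominator we denote by $Q(c)$. Besides all $c$ with irrational rotation number, $\Sigma$ contains the end points of these intervals. Our main result is:

\begin{Thm}\label{main}
Let $c\in[c_0,c_1]$ and let $\bv$ be any $\Z^2$-periodic viscosity solution of (\ref{HJ}). Let $(\bar z,\delta)$ be one of the pairs $(\bv_\Delta,\dx)$, $(\bv^\nu,\nu)$, $(\bv^\varepsilon,\varepsilon)$, with $\delta\le1/2$.
\begin{enumerate}
\item[(1)] If $c\in\Sigma$, in particular if $\rho$ is irrational, then
$$\osc_{\T^2}(\bar z-\bv)\le C\sqrt\delta.$$
Furthermore, $\|\bu_\Delta(\cdot,t)-\bu(\cdot,t)\|_{L^2(\T)}\le C\dx^{1/4}$ for all $t$, and $|\bu_\Delta-\bu|\le C\dx^{1/4}$ at every point of the Aubry-Mather set.
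\item[(2)] If $c\notin\Sigma$, then $r(c)\le C/Q(c)$ and
$$\osc_{\T^2}(\bar z-\bv)\le C\Big(\sqrt\delta+\frac{r(c)}{Q(c)}\Big).$$
\item[(3)] For Lebesgue almost every rotation number, $\osc_{\T^2}(\bar z-\bv)=O(\delta^a)$ for every $a<3/4$.
\item[(4)] The order $\sqrt\delta$ in (1) is optimal. For $H=\frac12(p+2\pi\sin2\pi x)^2$ we have $\Sigma=\R$, and each of the three errors is at least $\sqrt\delta/40$ when $\delta$ is small and $|c|\le\delta^2$.
\end{enumerate}
\end{Thm}

By (2), the ambiguity at a locked rotation number is $O(Q^{-2})$, and this order is attained. Indeed, the Hamiltonians $\frac12p^2-\frac1{2Q^2}\sin^22\pi(Qx-t)$ have potentials bounded in $C^2$, and for $c=\rho=1/Q$ both functions $\pm(2\pi Q^2)^{-1}\cos2\pi(Qx-t)$ solve (\ref{HJ}).

To state the result on large times, we recall that Mather's function $\beta$ is the Legendre transform of $h$. We subtract its supporting line of slope $c$:
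\begin{equation}\label{betac}
\beta_c(\omega):=\beta(\omega)-c\omega+h(c)=\sup_{\theta\in\R}\{\theta\omega-h(c+\theta)+h(c)\}.
\end{equation}
This function is convex and nonnegative, and $\beta_c(\rho)=0$. Fix $\bv$ and put
$$d_c(t):=\sup_v\,\osc\big(v(\cdot,t)-\bv(\cdot,t)\big),$$
where $v$ ranges over the viscosity solutions of (\ref{HJ}) with $v(\cdot,0)\in Lip(\T)$. The function $d_c$ is nonincreasing.

\begin{Thm}\label{time}
Let $c\in[c_0,c_1]$, and let $u$ be any bounded entropy solution of (\ref{CL}) on $\T\times[0,\infty)$ with mean zero.
\begin{enumerate}
\item[(1)] For every $T\in\N$,
$$T\min_{k\in\Z}\beta_c\Big(\frac kT\Big)\le d_c(T)\le T\min_{k\in\Z,\ |k-\rho T|\ge3}\beta_c\Big(\frac kT\Big).$$
\item[(2)] For every $t\ge1$,
$$d_c(t)+\|u(\cdot,t)-\bu(\cdot,t)\|_{L^1(\T)}\le C\big(t^{-1/2}+r(c)\big).$$
\item[(3)] For almost every rotation number, the left-hand side in (2) is $O(t^{-1})$.
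\item[(4)] For $H=\frac12p^2+V$, $c\in\Sigma$ and integers $T\ge16$, we have
$$d_c(T)\le\frac{16(1+\|V_{xx}\|_\infty)}{\lfloor\sqrt T/2\rfloor}.$$
The exponent is optimal: there are $\kappa>0$, smooth potentials $V_n$ bounded in $C^2$, parameters $c_n$ with irrational rotation numbers, and times $T_n\to\infty$, such that $d_{c_n}(T_n)\ge\kappa T_n^{-1/2}$.
\end{enumerate}
\end{Thm}

If $\rho\notin\Z$, the integers $T$ with $\dist(\rho T,\Z)\ge1/4$ have bounded gaps. For these $T$, statement (1) places $d_c(T)$ between
$$T\min_\pm\beta_c\Big(\rho\pm\frac1{4T}\Big)\quad\mbox{and}\quad T\min_\pm\beta_c\Big(\rho\pm\frac4T\Big).$$
Thus the rate of decay is the better of the two one-sided moduli of differentiability of $\beta$ at $\rho$. In particular $d_c\ge r(c)/4$ when $Q(c)\ge2$, so the term $r(c)$ in (2) cannot be removed.

The decay also gives an error estimate for the initial value problem that does not deteriorate with time.

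\begin{Thm}\label{uniform}
Let $c\in\Sigma\cap[c_0,c_1]$. Let $z$ solve (\ref{LF}) or (\ref{VV}) on $\T\times[0,\infty)$ with $|z_x|\le K_0$, and let $\delta\le1/2$ denote $\dx$ or $\nu$, respectively. Let $v$ solve (\ref{HJ}) with $v(\cdot,0)=z(\cdot,0)$. Then
$$\sup_{t\ge0}\,\osc\big(z(\cdot,t)-v(\cdot,t)\big)\le C\delta^{1/3}.$$
\end{Thm}

We compare these results with earlier work. The estimates on KAM tori in \cite{Soga3}, \cite{MS} use the conjugacy to a Diophantine linear flow. We use only the convexity of $H$ and the topology of the plane.

The closest estimates free of arithmetic conditions concern the Peierls barrier of twist maps. These are Mather's modulus of continuity in the rotation number \cite{Mather1}, and the theorem of Chen and Cheng \cite{CC} that the barrier is $1/3$-H\"older continuous with respect to the map, at a fixed rotation symbol. They do not treat the approximations above or the large-time problem.

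Our key estimate, Proposition \ref{key}, is a quantitative form of Mather's theorem that $\beta$ is differentiable at irrational numbers \cite{Mather2}. Sharper bounds for the related stable norm are obtained in \cite{KS} in the KAM and hyperbolic cases. Its proof combines two classical devices: closing up a minimal orbit at a quadratic cost, and shifting a monotone circle map to change its rotation number.

Theorem \ref{main} does not say which solution is selected when $c\notin\Sigma$. By \cite{LTY}, there need not be one. We do not claim that the exponents $1/4$, $3/4$ and $1/3$ above are optimal.

\section{Preliminaries}
We recall the facts from weak KAM theory and on the difference scheme that we need. We then estimate the error of the three approximations on a time interval of arbitrary length.

\subsection{$\Z^2$-periodic viscosity solution}
Functions on $\T$ are regarded as periodic functions on $\R$. Set $\Lc(x,t,\xi):=L(x,t,\xi)-c\xi+h(c)$ and, for $s<t$,
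\begin{align*}
S_{s,t}f(x)&:=\inf_{\gamma(t)=x}\Big\{f(\gamma(s))+\int_s^t\Lc(\gamma,\tau,\gamma')\,d\tau\Big\},\\
S^\ast_{s,t}f(x)&:=\sup_{\gamma(s)=x}\Big\{f(\gamma(t))-\int_s^t\Lc(\gamma,\tau,\gamma')\,d\tau\Big\},
\end{align*}
where $\gamma$ is absolutely continuous. We write $S^n=S_{0,n}$. The \emph{defect} of a curve $\gamma:[s,t]\to\R$ with respect to $\bv$ is
$$\E(\gamma):=\int_s^t\Lc(\gamma,\tau,\gamma')\,d\tau-\bv(\gamma(t),t)+\bv(\gamma(s),s).$$
It is nonnegative, additive under concatenation, and invariant under $\Z^2$-translations. A curve is \emph{calibrated} if its defect vanishes on every compact interval. A curve $\zeta:\R\to\R$ is \emph{closed of type} $(p,q)\in\Z\times\N$ if $\zeta(t+q)=\zeta(t)+p$. Its defect is then taken over one period.

The following facts are standard; see \cite{Bernard}, \cite{Fathi}, \cite{CS}, \cite{Mather3}, \cite{Soga3}.
\begin{itemize}
\item[(F1)] $S_{0,t}f$ is the viscosity solution of (\ref{HJ}) with initial datum $f$. The maximum of the difference of two solutions does not increase in time, and neither does the $L^1(\T)$-distance of their $x$-derivatives. Minimizers exist and solve the Euler-Lagrange equation. Their speeds and the Lipschitz constant of $S_{s,t}f$ are bounded independently of $f$ if $t-s\ge1$. They are bounded for all $s<t$ in terms of the Lipschitz constant of $f$.
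\item[(F2)] If $f$ is Lipschitz, then $S_{s,t}f$ is Lipschitz in $(x,t)$ and $S^\ast_{s,t}f$ is Lipschitz in $(x,s)$. Moreover,
$$(S_{s,t}f)_{xx}\le C\Big(1+\frac1{t-s}\Big),\qquad (S^\ast_{s,t}f)_{xx}\ge-C\Big(1+\frac1{t-s}\Big)$$
in the sense of distributions. Here the constants also depend on the Lipschitz constant of $f$.
\item[(F3)] Every point $(x,t)$ is the end point of a calibrated curve $\gamma:(-\infty,t]\to\R$, and $\gamma(s)/s\to\rho$ as $s\to-\infty$. The Aubry-Mather set is a union of curves calibrated on $\R$. At its points, $|\bv(x+y,t)-\bv(x,t)-\bu(x,t)y|\le Cy^2$.
\item[(F4)] A closed curve of type $(p,q)$ has defect at least $q\beta_c(p/q)$. Equality holds for a periodic Aubry-Mather orbit of rotation number $p/q$, which exists for every $(p,q)$.
\end{itemize}

Let $v=S_{0,t}f$ and $w=v-\bv$. For every curve $\gamma$ and $0\le s<t$,
\begin{equation}\label{dom}
w(\gamma(t),t)\le w(\gamma(s),s)+\E(\gamma|_{[s,t]}),
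\end{equation}
with equality if $\gamma$ is a minimizer for $v$. Hence each point $(x,T)$ is the end point of two curves defined on $[0,T]$:
\begin{itemize}
\item an \emph{upper curve}, calibrated for $\bv$, along which $w\ge w(x,T)$;
\item a \emph{lower curve}, minimizing for $v$, along which $w\le w(x,T)$.
\end{itemize}

\subsection{Discretization}
Let $(2\dx)^{-1}$ and $(2\dt)^{-1}$ be integers, and let $x_m=m\dx$, $t_k=k\dt$. The unknown $v^k_m$ in (\ref{LF}) is defined for $m+k$ odd. It is extended linearly in $x$ and as a step function in $t$. We write $I$ for the linear interpolation in $x$ from the grid points of a given time level.

We use the following result of \cite{Soga3}, restated in Proposition 3.1 of \cite{Soga4}. There is $\lambda_1>0$ such that, for $\lambda<\lambda_1$, small $\dx$ and $c\in[c_0,c_1]$, equation (\ref{LF}) has a $\Z^2$-periodic solution $\bv_\Delta$ for exactly one constant $h_\Delta(c)$. This solution is unique up to constants. Its slopes $\bu^k_m$ satisfy
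\begin{equation}\label{oleinik}
|\bu^k_m|\le K_0,\qquad \bu^k_{m+2}-\bu^k_m\le C\dx,
\end{equation}
where we enlarge $K_0$ if necessary.

We decrease $\lambda_1\le1$ so that $1/\lambda_1$ bounds $|H_p(x,t,c+p)|$ for $|p|\le K_0$, and also bounds the speeds in (F1) for $K_0$-Lipschitz data. For a function $z$ with $|z_x|\le K_0$, equation (\ref{LF}) with $h(c)$ on the right-hand side is then equivalent to
\begin{equation}\label{SL}
z^{k+1}_m=\min_{|\xi|\le1/\lambda}\big\{Iz^k(x_m-\xi\dt)+\dt\,\Lc(x_m,t_k,\xi)\big\}.
\end{equation}
This follows from Legendre duality, because $Iz^k$ is affine on $[x_{m-1},x_{m+1}]$. It is the one-step form of the variational formula of \cite{Soga2}.

\subsection{Error on a long time interval}
We need an error that grows like $\delta t$ rather than $\sqrt\delta\,t$. For the viscous equation, estimates of this kind are known, and so is the use of semiconcave and semiconvex barriers; see \cite{TZ}, \cite{CD}, \cite{WZ}. We give a proof that covers all three approximations.

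\begin{Prop}\label{finite}
Let $z$ solve (\ref{LF}) or (\ref{VV}) with $h(c)$ in place of $h_\Delta(c)$ or $h^\nu(c)$ and with $|z_x|\le K_0$, or let $z=\bv^\varepsilon$. Then, for every integer $s\ge0$ and $t>s$,
$$\|z(\cdot,t)-S_{s,t}z(\cdot,s)\|_\infty\le C\delta\,(t-s+|\log\delta|).$$
\end{Prop}
\begin{proof}
Comparison with $\bv\pm\|\bv\|_\infty$ gives $|\bv^\varepsilon|\le C$. Hence $\bv^\varepsilon+C\varepsilon t$ is a supersolution and $\bv^\varepsilon-C\varepsilon t$ is a subsolution of (\ref{HJ}). This proves the claim for (\ref{DI}).

In the other two cases we put, for $s\le\tau\le t$,
$$v(\cdot,\tau):=S_{s,\tau}z(\cdot,s),\qquad\phi(\cdot,\tau):=S^\ast_{\tau,t}v(\cdot,t).$$
Then $\phi(\cdot,s)\le z(\cdot,s)$ and $\phi(\cdot,t)=v(\cdot,t)$. The increment of $\phi$ along any curve is at most the integral of $\Lc$, so $\phi$ is a subsolution of (\ref{HJ}). We bound $z-v$ and $\phi-z$ from above.

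(i) \emph{The viscous equation.} Since $z_t-\nu z_{xx}$ and $z_x$ are bounded, Duhamel's formula shows that $z$ changes by at most $C\nu$ in time $\nu$. By (F2), so do $v$ and $\phi$. We may therefore assume $t-s>\nu$ and discard a time layer of length $\nu$.

Let $\Theta$ be a primitive of $C\nu(1+1/(\tau-s))$, with $C$ larger than the constant in (F2). Suppose that $z-v-\Theta$ attains its maximum over $\T\times[s+\nu,t]$ at a time $\tau>s+\nu$. There $z-\Theta$ touches $v$ from below. The supersolution inequality and (F2) give
$$\Theta'\le z_t+H(x,\tau,c+z_x)-h(c)=\nu z_{xx}<\Theta',$$
which is impossible. Thus $(z-v)(\cdot,t)\le C\nu+\Theta(t)-\Theta(s+\nu)$, which is the required bound. The same argument on $\T\times[s,t-\nu]$, with a primitive of $C\nu(1+1/(t-\tau))$, bounds $\phi-z$.

(ii) \emph{The difference scheme.} Up to an error $C\dx$, it is enough to consider grid points and to assume that $t$ is a grid time. Let $\gamma$ be a minimizer for $v(x_m,t_{k+1})$ and write $y=\gamma(t_k)=x_m-\xi\dt$, so that $|\xi|\le1/\lambda$. Jensen's inequality and (F2) give
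\begin{align*}
v(x_m,t_{k+1})&\ge v(y,t_k)+\dt\,\Lc(x_m,t_k,\xi)-C\dt^2,\\
v(y,t_k)&\ge Iv(y,t_k)-C\dx^2\Big(1+\frac1{t_{k+1}-s}\Big).
\end{align*}
The second inequality also holds for $t_k=s$, where $v=Iv$. By (\ref{SL}), the maximum of $z-v$ over the grid grows in this step by at most $C\dx^2(1+1/(t_{k+1}-s))$.

Next let $\xi$ be the minimizer in (\ref{SL}) and let $y=x_m-\xi\dt$. Using the straight segment from $(y,t_k)$ to $(x_m,t_{k+1})$, and then (F2), we obtain
$$\phi(x_m,t_{k+1})\le I\phi(y,t_k)+\dt\,\Lc(x_m,t_k,\xi)+C\dx^2\Big(1+\frac1{t-t_k}\Big).$$
So the maximum of $\phi-z$ over the grid grows by at most the last term. Summing over $k$ and using $\lambda\ge\lambda_0$ completes the proof.
\end{proof}

\section{Proof of result}
We first explain the strategy. The difference $w=v-\bv$ stays large along an upper curve and small along a lower curve. By (\ref{dom}), it can hardly increase along a curve of small defect. Hence $\osc w$ is small as soon as a curve of small defect leads from a lower curve to an upper curve. In the plane this happens automatically if the curve drifts across them. We construct curves that drift with small defect in Proposition \ref{key}. If $w$ is nearly periodic in time, we can work on $\T^2$. There two closed curves of different slopes form a net that catches all other curves quickly (Lemma \ref{net}). This is why Theorem \ref{main} has a better exponent than Theorem \ref{uniform}.

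Since $h'$ maps $\R$ onto $\R$, the set $\Sigma$ is unbounded in both directions. The constant $K$ below is chosen uniformly for $c$ in a compact interval whose interior contains $[c_0,c_1]$ and a point of $\Sigma$ on each side of it.

\begin{Lemma}\label{jump}
Let $\gamma:(-\infty,t]\to\R$ be calibrated, and let $p\in\Z$, $q\in\N$.
\begin{enumerate}
\item[(1)] If $q\rho\ne p$, then $\gamma(t)-\gamma(t-q)-p$ has the sign of $q\rho-p$. Consequently $|\gamma(t)-\gamma(t-q)-q\rho|<1$.
\item[(2)] There is a constant $K$ such that, for $|a|\le2$, some curve on $[t-q,t]$ goes from $\gamma(t-q)+a$ to $\gamma(t)$ with defect at most $Ka^2$. If $H=\frac12p^2+V$, we may take $K=1+\|V_{xx}\|_\infty$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) Let $q\rho>p$; the other case is symmetric. The curve $\tilde\gamma(\tau):=\gamma(\tau-q)+p$ is calibrated on $(-\infty,t+q]$. Suppose that $\tilde\gamma(t)\ge\gamma(t)$. If the two curves meet at a time $\tau_0\le t$, then following $\gamma$ up to $\tau_0$ and $\tilde\gamma$ afterwards gives a calibrated curve. This curve solves the Euler-Lagrange equation, so $\tilde\gamma=\gamma$ on $(-\infty,t]$. In either case $\tilde\gamma\ge\gamma$ on $(-\infty,t]$. By iteration, $\gamma(t)-\gamma(t-nq)\le np$ for all $n\in\N$, which contradicts (F3). The last assertion follows by taking for $p$ the nearest integers strictly below and above $q\rho$.

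(2) Put $s=t-q$ and $\hat\gamma(\tau):=\gamma(\tau)+a\max\{0,1-|\tau-s|\}$ on $[s-1,t]$. This curve has the same end points as $\gamma$, so its defect is the difference of their actions. The first variation at $\gamma$ vanishes and the speed of $\gamma$ is bounded. Taylor's formula therefore gives $\E(\hat\gamma)\le Ka^2$, with the stated $K$ when $L=\frac12\xi^2-V$. The restriction of $\hat\gamma$ to $[s,t]$ is the required curve.
\end{proof}

The next proposition is the key estimate. It holds for every fraction near $\rho$, however well that fraction approximates $\rho$.

\begin{Prop}\label{key}
Let $p\in\Z$ and $q\in\N$ satisfy $0<|q\rho-p|\le1$, and let $\sigma$ be the sign of $q\rho-p$. Then, for $0\le a\le1$,
$$q\,\beta_c\Big(\frac{p+\sigma a}q\Big)\le K\max\{a,|q\rho-p|\}^2.$$
\end{Prop}
\begin{proof}
We treat $\sigma=1$; the other case is symmetric.

First let $a=0$. Take a calibrated curve $\gamma$ on $(-\infty,0]$ and put $a_j:=\gamma(-jq)-\gamma(-(j+1)q)-p$. By (1) of Lemma \ref{jump}, $0<a_j<2$. By (F3), the Ces\`aro means of $a_j$ tend to $q\rho-p$, so $\inf_ja_j\le q\rho-p$. By (2) of Lemma \ref{jump}, there is a curve on $[-(j+1)q,-jq]$ from $\gamma(-jq)-p$ to $\gamma(-jq)$ with defect at most $Ka_j^2$. It extends to a closed curve of type $(p,q)$, and (F4) gives the claim for $a=0$. The claim for $0\le a\le q\rho-p$ follows, because $\beta_c$ is convex and vanishes at $\rho$.

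Now let $a\ge q\rho-p$ and put $\omega:=(p+a)/q\ge\rho$. We construct a curve $\xi$ backward in time, starting from $\xi(0)=0$. Given $\xi(-jq)$, take a calibrated curve $\gamma_j$ ending at $(\xi(-jq),-jq)$. On $[-(j+1)q,-jq]$, let $\xi$ be the curve of Lemma \ref{jump} (2) that starts at $\gamma_j(-(j+1)q)-a$. By (1) of that lemma, $\gamma_j$ advances by more than $p$ on this interval, so $\xi$ advances by more than $p+a$. Hence
$$\xi(0)-\xi(-nq)\ge nq\omega,\qquad\int_{-nq}^0\Lc(\xi,\tau,\xi')\,d\tau\le nKa^2+O(1)$$
as $n\to\infty$. Let $\theta\ge0$. The defect of $\xi$ with respect to a $\Z^2$-periodic solution for the parameter $c+\theta$ is nonnegative. Therefore
$$-O(1)\le\int_{-nq}^0L^{(c+\theta)}(\xi,\tau,\xi')\,d\tau\le nKa^2-\theta nq\omega+nq\{h(c+\theta)-h(c)\}+O(1).$$
Dividing by $nq$ and letting $n\to\infty$, we find
$$\theta\omega-h(c+\theta)+h(c)\le Ka^2/q.$$
For $\theta<0$, the left-hand side is at most $\theta(\omega-\rho)\le0$. By (\ref{betac}), $\beta_c(\omega)\le Ka^2/q$.
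\end{proof}

\begin{Prop}\label{dirichlet}
(1) Let $c\in\Sigma$ and $N\in\N$. There are a reduced fraction $p/q$ with $q\le N$ and a sign $\sigma$ such that $0\le\sigma(q\rho-p)\le1/N$ and
\begin{equation}\label{dir}
q\,\beta_c\Big(\frac{p+\sigma a}q\Big)\le K\max\Big\{a,\frac1N\Big\}^2\qquad\mbox{for }0\le a\le1.
\end{equation}
If $N\ge2$, we also have
\begin{equation}\label{slope}
\beta_c(\rho+\sigma s)\le\frac{4Ks}N\qquad\mbox{for }0\le s\le N^{-2}.
\end{equation}
(2) Let $c\notin\Sigma$, and let $c'$ be a point of $\Sigma$ nearest to $c$. Then $h'(c')=\rho$, and for all $\omega\in\R$,
\begin{equation}\label{locked}
r(c)|\omega-\rho|\le\beta_c(\omega)\le\beta_{c'}(\omega)+r(c)|\omega-\rho|.
\end{equation}
Moreover $r(c)\le K/Q(c)$.
\end{Prop}
\begin{proof}
(1) If $\rho$ is irrational, Dirichlet's theorem gives a reduced fraction with $q\le N$ and $0<|q\rho-p|\le1/N$. Then (\ref{dir}) follows from Proposition \ref{key}. In general, take $c_j\to c$ with $h'(c_j)$ irrational. Along a subsequence, $p$, $q$ and $\sigma$ are constant. We pass to the limit, using the continuity of $h'$ and of $c\mapsto\beta_c(\omega)$.

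Let $s_0:=1/(Nq)\ge N^{-2}$. Then $\rho+\sigma s_0=(p+\sigma a)/q$ with $1/N\le a\le2/N$. So (\ref{dir}) gives $\beta_c(\rho+\sigma s_0)\le4Ks_0/N$, and (\ref{slope}) follows by convexity.

(2) On $[c-r(c),c+r(c)]$, the function $h$ is affine with slope $\rho$. Taking $\theta=\pm r(c)$ in (\ref{betac}) gives the first inequality of (\ref{locked}). The second follows from $\beta_c(\omega)-\beta_{c'}(\omega)=(c'-c)(\omega-\rho)$. Finally, choose $p,q$ with $|q\rho-p|=1/Q(c)$. By (\ref{locked}) and Proposition \ref{key},
$$\frac{r(c)}{Q(c)}\le q\beta_c\Big(\frac pq\Big)\le\frac K{Q(c)^2}.\qedhere$$
\end{proof}

We now turn to functions that are nearly periodic in time.

\begin{Lemma}\label{net}
Let $\zeta_1,\zeta_2$ be closed curves of types $(p_1,q_1)$, $(p_2,q_2)$ with $p_1/q_1\ne p_2/q_2$. Then the graph of every continuous curve $\gamma:[0,q_1+q_2]\to\R$ meets a $\Z^2$-translate of the graph of $\zeta_1$ or of $\zeta_2$.
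\end{Lemma}
\begin{proof}
Assume $p_1/q_1<p_2/q_2$, put $n=q_1+q_2$, and suppose that $\gamma$ meets no translate. Consider the translates
$$\zeta_1^j(t):=\zeta_1(t-jq_2)+jp_2,\qquad\zeta_2^i(t):=\zeta_2(t-iq_1)+ip_1.$$
We have $\zeta_1^j(0)\to\pm\infty$ as $j\to\pm\infty$, and $\zeta_2^i(0)\to\mp\infty$ as $i\to\pm\infty$. Hence there are $i,j$ such that
$$\zeta_1^j<\gamma<\zeta_1^{j+1},\qquad\zeta_2^{i+1}<\gamma<\zeta_2^i$$
at $t=0$, and therefore on all of $[0,n]$. In particular $\zeta_1^j(0)<\zeta_2^i(0)$ and $\zeta_2^{i+1}(n)<\zeta_1^{j+1}(n)$. Since the curves are closed,
$$\zeta_1^{j+1}(n)=\zeta_1^j(0)+p_1+p_2,\qquad\zeta_2^{i+1}(n)=\zeta_2^i(0)+p_1+p_2.$$
This is a contradiction.
\end{proof}

\begin{Prop}\label{stability}
Let $f\in C(\T)$, $0<\delta\le1$ and $\eta\ge0$. Suppose that
\begin{equation}\label{almost}
\osc(S^kf-f)\le\delta k+\eta\qquad\mbox{for all }k\in\N.
\end{equation}
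Then, for any two distinct fractions $p_1/q_1$ and $p_2/q_2$,
\begin{equation}\label{two}
\osc(f-\bv(\cdot,0))\le q_1\beta_c\Big(\frac{p_1}{q_1}\Big)+q_2\beta_c\Big(\frac{p_2}{q_2}\Big)+16\delta(q_1+q_2)+8\eta.
\end{equation}
Consequently,
\begin{equation}\label{half}
\osc(f-\bv(\cdot,0))\le(6K+96)\sqrt\delta+8\eta+3\frac{r(c)}{Q(c)},
\end{equation}
where the last term is absent for $c\in\Sigma$.
\end{Prop}
\noindent Condition (\ref{almost}) holds with $\eta=0$ whenever $\osc(S^1f-f)\le\delta$. So (\ref{half}) is also an a posteriori error bound for any method of approximation.

\begin{proof}
Put $w(\cdot,t):=S_{0,t}f-\bv(\cdot,t)$, and let $M$ and $m$ be the maximum and minimum of $w(\cdot,0)$. Since $m\le w\le M$, the function $S^kf-f=w(\cdot,k)-w(\cdot,0)$ takes a nonpositive and a nonnegative value. Thus $\|S^kf-f\|_\infty\le\delta k+\eta$. By (F1), $|w(x,t+k)-w(x,t)|\le\delta k+\eta$ for all $t\ge0$.

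Set $n:=q_1+q_2$ and $e:=2\delta n+\eta$. The $\Z^2$-periodic function $\tilde w(x,t):=w(x,t-\lfloor t\rfloor)$ then satisfies
$$|w-\tilde w|\le e\qquad\mbox{for }0\le t\le2n.$$

By (F4), for $i=1,2$ there is a closed curve $\zeta_i$ of type $(p_i,q_i)$ with defect $\E_i:=q_i\beta_c(p_i/q_i)$. Let $\Gamma_i\subset\T^2$ be the projection of its graph. Any ordered pair of points of $\Gamma_i$ corresponds to times $s\in[0,q_i)$ and $t\in[s,s+q_i]$. By (\ref{dom}), $\osc_{\Gamma_i}\tilde w\le\E_i+2e$. The curves $\zeta_1$ and $\zeta_2$ cross, because their mean slopes differ. Therefore
$$\osc_{\Gamma_1\cup\Gamma_2}\tilde w\le\E_1+\E_2+4e.$$

Let $x^+$ and $x^-$ be points where $w(\cdot,0)$ equals $M$ and $m$. Along an upper curve ending at $(x^+,n)$ we have $w\ge M-e$, hence $\tilde w\ge M-2e$. Along a lower curve ending at $(x^-,n)$ we have $\tilde w\le m+2e$. By Lemma \ref{net}, both curves meet $\Gamma_1\cup\Gamma_2$. Hence $M-m\le\E_1+\E_2+8e$, which is (\ref{two}).

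To prove (\ref{half}), let $N:=\lceil\delta^{-1/2}\rceil$. Let $c'$ be a point of $\Sigma$ nearest to $c$, so that $c'=c$ if $c\in\Sigma$. Take $p/q$ and $\sigma$ from (1) of Proposition \ref{dirichlet} for $c'$, and let $(p_1,q_1):=(p,q)$. Since $p$ and $q$ are coprime, there are integers $p_2,q_2$ with $p_2q-pq_2=\sigma$ and $N\le q_2<N+q$. Then $p_2/q_2=(p+\sigma/q_2)/q$, and (\ref{dir}) gives
$$q_1\beta_{c'}\Big(\frac{p_1}{q_1}\Big)+q_2\beta_{c'}\Big(\frac{p_2}{q_2}\Big)\le\frac K{N^2}+\frac{2K}{Nq}\le3K\sqrt\delta.$$
Also $16\delta(q_1+q_2)\le48\delta N\le96\sqrt\delta$. This proves (\ref{half}) for $c\in\Sigma$.

Let $c\notin\Sigma$. The numbers $p_1/q_1$, $p_2/q_2$ and $\rho$ all lie between $p/q$ and $(p+\sigma/N)/q$. By (\ref{locked}), replacing $c'$ by $c$ adds at most $r(c)(q_1+q_2)/(Nq)\le3r(c)/q$. If $Q(c)<N$, then $|q\rho-p|<1/Q(c)$ forces $p/q=\rho$, so $q=Q(c)$. If $Q(c)\ge N$, then $r(c)\le K/N\le K\sqrt\delta$. In both cases (\ref{half}) follows.
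\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\tilde h$ be $h_\Delta(c)$, $h^\nu(c)$ or $h(c)$, according to the approximation. Proposition \ref{finite} applies to $z:=\bar z+(h(c)-\tilde h)t$, with $t$ replaced by $t_k$ for the difference scheme. Put $f:=\bar z(\cdot,0)$. Then
$$\|S^kf-f-(h(c)-\tilde h)k\|_\infty\le C\delta(k+|\log\delta|).$$
Since $S^kf$ is bounded in $k$, this gives $|\tilde h-h(c)|\le C\delta$. It also gives (\ref{almost}) with $C\delta$ in place of $\delta$ and with $\eta=C\delta|\log\delta|$. We may assume $C\delta\le1$, since the errors are bounded. Proposition \ref{finite} for $0\le t\le1$, together with (F1), yields
\begin{equation}\label{extend}
\osc_{\T^2}(\bar z-\bv)\le\osc(f-\bv(\cdot,0))+C\delta|\log\delta|.
\end{equation}

(1) and (2). The bounds on $\bar z-\bv$ follow from (\ref{half}) and (\ref{extend}), and the bound on $r(c)$ is in Proposition \ref{dirichlet}.

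Let $c\in\Sigma$, fix $t$, and put $g:=\bv_\Delta(\cdot,t)-\bv(\cdot,t)$. By (\ref{oleinik}) and (F2), the total variation of $g_x$ on $\T$ is at most $C$. Integration by parts gives $\|g_x\|_{L^2}^2\le C\osc g\le C\sqrt{\dx}$. At a point $(x,t)$ of the Aubry-Mather set, (\ref{oleinik}) and (F3) give
$$\{\bu(x,t)-\bu_\Delta(x,t)\}\,y\le\osc g+C(y^2+\dx|y|).$$
Taking $y=\pm\dx^{1/4}$ proves the pointwise estimate.

(3) The convex function $\beta$ is twice differentiable almost everywhere. Hence, for almost every $\rho$,
\begin{equation}\label{quad}
\beta_c(\omega)\le C_\rho(\omega-\rho)^2\qquad\mbox{for }|\omega-\rho|\le4.
\end{equation}
Also, for almost every $\rho$ and every $\kappa>0$, the convergents $p_j/q_j$ of $\rho$ satisfy $q_{j+1}\le q_j^{1+\kappa}$ for large $j$. Since $|p_j/q_j-\rho|\le q_j^{-2}$, we have $q_j\beta_c(p_j/q_j)\le C_\rho q_j^{-3}$. Choose $j$ with $q_{j+1}\le\delta^{-1/4}<q_{j+2}$, and apply (\ref{two}) to the convergents of indices $j$ and $j+1$. The right-hand side is $O(\delta^{3/(4(1+\kappa)^2)})$, and (\ref{extend}) gives the claim.

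(4) Put $A(x):=\cos2\pi x$, so that $H=\frac12(p-A'(x))^2$. For every $c$ we have $h(c)=c^2/2$ and $\bv=A$. Let $b:=\sqrt\delta/10$ and $\Phi:=(1-b)A$, and suppose that $\osc(\bar z-A)\le b/4$. Then
$$\bar z-\Phi=(\bar z-A)+bA$$
attains its maximum at a point where $A\ge1/2$, and its minimum at a point where $A\le-1/2$. For the difference scheme the extrema are taken over the grid. Since $|c|\le\delta^2$,
$$0\le H(x,t,c+\Phi')\le2\pi^2b^2+o(\delta).$$

For (\ref{LF}) we put $\nu:=\dx/(2\lambda)$, so that $\nu\ge\delta/2$ for both (\ref{LF}) and (\ref{VV}). By the maximum principle, or by the monotonicity of (\ref{SL}) and Taylor's formula,
$$\tilde h\ge H(x,t,c+\Phi')-\nu\Phi''+o(\delta)$$
at the maximum point, and the reverse inequality holds at the minimum point. As $-\Phi''=4\pi^2(1-b)A$, we obtain $4\pi^2\nu\le2\pi^2b^2+o(\delta)$, which is false.

For (\ref{DI}), the viscosity inequalities give $\varepsilon\bar z\le h(c)$ at the maximum point and $\varepsilon\bar z\ge h(c)-2\pi^2b^2-o(\varepsilon)$ at the minimum point. The first value of $\bar z$ exceeds the second by at least $1-b/4$. Hence $\varepsilon\le2\pi^2b^2+o(\varepsilon)$, which is again false.
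\end{proof}

\begin{proof}[Proof of Theorem \ref{time}]
(1) We begin with the upper bound. Let $w=v-\bv$, and let $M>m$ be the maximum and minimum of $w(\cdot,T)$. Take an upper curve $\gamma^+$ ending at a maximum point and a lower curve $\gamma^-$ ending at a minimum point. We have $w\ge M$ on $\gamma^+$ and $w\le m$ on $\gamma^-$. So these curves are disjoint modulo $1$, and we may assume $\gamma^+<\gamma^-<\gamma^++1$ on $[0,T]$.

Let $|k-\rho T|\ge3$, and let $\zeta$ be a closed curve of type $(k,T)$ with defect $T\beta_c(k/T)$. By (1) of Lemma \ref{jump}, the values of $\zeta-\gamma^+$ at $0$ and at $T$ differ by more than $2$. Hence $\zeta-\gamma^+$ takes two consecutive integer values at some times $t_1<t_3$. At a time $t_2\in(t_1,t_3)$, the curve $\zeta$ meets $\gamma^-+\Z$. By (\ref{dom}),
$$M\le w(\zeta(t_3),t_3)\le w(\zeta(t_2),t_2)+\E(\zeta)\le m+T\beta_c(k/T).$$

For the lower bound, take a calibrated curve $\gamma$ on $[0,T]$ and put $y:=\gamma(0)$. Consider the initial datum $\bv(\cdot,0)+\Lambda\dist(\cdot,y+\Z)$ with $\Lambda>0$. Then $w(\gamma(T),T)=0$. As $\Lambda\to\infty$, the value $w(y,T)$ tends to the least defect of a curve on $[0,T]$ from $y+\Z$ to $y$. By (F4), this is at least $T\min_k\beta_c(k/T)$.

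(2) and (3). Let $T\ge16$ be an integer and put $N:=\lfloor\sqrt T/2\rfloor$. Take the sign $\sigma$ of (\ref{slope}) for a point of $\Sigma$ nearest to $c$. Choose $k$ with $3\le\sigma(k-\rho T)<4$, so that $|k/T-\rho|\le4/T\le N^{-2}$. By (1), (\ref{slope}) and (\ref{locked}),
\begin{equation}\label{decay}
d_c(T)\le\frac{16K}{N}+4r(c).
\end{equation}
If (\ref{quad}) holds, then (1) gives $d_c(T)\le16C_\rho/T$. Since $d_c$ is nonincreasing and $d_c(1)\le C$ by (F1), the claims on $d_c$ follow.

For the entropy solution, put $E(t):=\|u(\cdot,t)-\bu(\cdot,t)\|_{L^1}$. This function is nonincreasing and $E(1)\le C$. We claim that
\begin{equation}\label{L1}
E(n+T)\le\tfrac12E(n)+2d_c(T)\qquad\mbox{for }n,T\in\N.
\end{equation}
Let $g:=u(\cdot,n)-\bu(\cdot,n)$, which has mean zero. Choose $y\in[0,1]$ with $\int_0^y|g|\,dx=E(n)/2$, and set
$$g_1:=g^+\mathbf 1_{[0,y]}-g^-\mathbf 1_{[y,1]},\qquad g_2:=g-g_1.$$
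Both functions have mean zero, and $\|g_1\|_{L^1}+\|g_2\|_{L^1}=E(n)$. Each is nonnegative on one arc of $\T$ and nonpositive on the complementary arc. Exchanging them if necessary, we assume $\|g_2\|_{L^1}\le E(n)/2$. Let $\hat v$ be a solution of (\ref{HJ}) with $\hat v_x=\bu+g_1$ at time $n$, and put $\hat w:=\hat v-\bv$. By (F1),
$$E(n+T)\le\tfrac12E(n)+\|\hat w_x(\cdot,n+T)\|_{L^1}.$$

The function $\hat w(\cdot,n+T)$ is monotone on each of the two arcs between a maximum point and a minimum point. Otherwise there would be four points, in cyclic order, at which it lies alternately above and below some level. Follow upper curves backward from the high points and lower curves from the low points. Neighboring curves cannot meet, so the same alternation occurs at time $n$. This contradicts the sign pattern of $g_1$. Therefore
$$\|\hat w_x(\cdot,n+T)\|_{L^1}=2\osc\hat w(\cdot,n+T)\le2d_c(T),$$
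and (\ref{L1}) is proved. Applying it three times gives $E(4^{j+1})\le\frac18E(4^j)+4d_c(4^j)$. By induction, $E$ obeys the same bounds as $d_c$ in (2) and (3).

(4) The upper bound is (\ref{decay}), with $K$ from Lemma \ref{jump}. For the example we use a potential that locks the motion to a traveling wave, except in a short zone of the circle.

Let $n$ be large and let $\mu\in[n,n+J]$, where $J$ is an absolute constant chosen below. Put $W:=\{x\in\R\,|\,\dist(x,\Z)\le1/n\}$. Let $\chi:\T\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ outside $W$, with $\chi'=O(n)$ and $\chi''=O(n^2)$. For $0\le x\le1$, set $y:=\mu x-t$ and
$$V(x,t):=-\frac1{2\mu^2}\chi(x)\sin^2\pi y.$$
This defines a smooth function on $\T^2$, bounded in $C^2$ uniformly in $n$. Let $\ell(c):=c/\mu-1/(2\mu^2)$. We show that $h$ is very close to $\ell$ near $c=1/n$.

Consider the closed curve of type $(1,\lceil\mu\rceil)$ that follows $x=t/\mu$ until time $\mu$ and then rests. The potential vanishes along it, and its defect is nonnegative. This gives $\lceil\mu\rceil h(c)\ge\mu\ell(c)$. Hence $h(c)\ge\ell(c)-3n^{-3}$ for $|c|\le2/n$.

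For the opposite bound, let $c=(1+\theta)/\mu$. For $0\le x\le1$, put
$$\phi(x,t):=cx-\ell(c)t-\frac\theta{2\pi\mu^2}\chi(x)\sin2\pi y-\frac1{2\mu}\int_0^x\mathbf 1_W.$$
Direct computation gives
\begin{align*}
\phi_t+\tfrac12\phi_x^2+V&=\frac{4\theta^2\sin^4\pi y-\sin^2\pi y}{2\mu^2}&&\mbox{outside }W,\\
\phi_t+\tfrac12\phi_x^2+V&\le\frac1{\mu^2}\Big(-\frac38+O(|\theta|)\Big)&&\mbox{in }W.
\end{align*}
Both right-hand sides are nonpositive for $|\theta|\le\theta_0$, where $\theta_0\in(0,1/2)$ is an absolute constant. Put $\tilde c:=c-1/(n\mu)$. The function $\psi:=\phi-\tilde cx+\ell(c)t$ extends to a Lipschitz function on $\T^2$ with $\psi_t+H(x,t,\tilde c+\psi_x)\le\ell(c)$ almost everywhere. By convexity it is a viscosity subsolution. Hence $h(\tilde c)\le\ell(c)\le\ell(\tilde c)+n^{-3}$.

From now on let $c:=1/n$ and $a:=\theta_0/(2n)$. For large $n$ we have shown that $|h-\ell|\le3n^{-3}$ on $[c-a,c+a]$. By the convexity of $h$,
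$$\Big|\rho-\frac1\mu\Big|\le\frac{12}{\theta_0n^2},\qquad h(c\pm a)-h(c)\mp\rho a\le12n^{-3}.$$
The number $\rho$ depends continuously on $\mu$, because $h$ does and is convex and differentiable. With $J:=\lceil50/\theta_0\rceil$, the first inequality shows that $\rho$ takes different values at $\mu=n$ and $\mu=n+J$. So we can choose $\mu$ such that $\rho$ is irrational.

The second inequality and (\ref{betac}) give $\beta_c(\omega)\ge a|\omega-\rho|-12n^{-3}$. Since $n\rho\to1$, there is an integer $T\in[\theta_0n^2/400,\ \theta_0n^2/200]$ with $\dist(\rho T,\Z)\ge1/4$. By (1),
$$d_c(T)\ge\frac a4-\frac{12T}{n^3}\ge\frac{\theta_0}{16n}\ge\kappa T^{-1/2}$$
with an absolute constant $\kappa>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
Adding a function of $t$ to $z$, we may assume that the constant on the right-hand side of its equation is $h(c)$. Let $T:=\lceil\delta^{-2/3}\rceil$. For $t\le T+1$, the claim follows from Proposition \ref{finite}. For $t>T+1$, put $s:=\lfloor t\rfloor-T$. Proposition \ref{finite} gives
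$$\|z(\cdot,t)-S_{s,t}z(\cdot,s)\|_\infty\le C\delta^{1/3}.$$
Both $S_{s,t}z(\cdot,s)$ and $v(\cdot,t)$ differ from $\bv(\cdot,t)$ by a function whose oscillation is at most $d_c(T)$. By Theorem \ref{time}, $d_c(T)\le CT^{-1/2}\le C\delta^{1/3}$.
\end{proof}

\end{document}
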